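# A direct construction of Serre $A_\infty$-functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubashenko and Manzyuk proved that a unital $A_\infty$-category over a field, closed under shifts, has a Serre $A_\infty$-functor if and only if its homotopy category has a Serre functor. We prove their theorem by a single induction, which builds the functor and its trace together. The proof does not use the $A_\infty$ Yoneda lemma, minimal models or dg replacement, and it does not assume that quasi-equivalences are invertible.

## 1. Introduction

### The theorem

We compose morphisms from left to right, writing $x\cdot y$. Linear maps and functors are composed from right to left.

Let $\mathcal K$ be the homotopy category of complexes over the ground ring $\Bbbk$. Let $\mathcal C$ be a category enriched in $\mathcal K$, in graded modules, or in modules. The duals $\mathcal C^*(X,Y)=\mathcal C(Y,X)^*$ carry the transposed actions
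$$(\xi\cdot a)(y)=\xi(a\cdot y),\qquad (a\cdot\xi)(y)=(-1)^{\deg a\,(\deg\xi+\deg y)}\,\xi(y\cdot a).$$
A *right Serre functor* is an enriched functor $S:\mathcal C\to\mathcal C$ admitting isomorphisms $\psi:\mathcal C(X,SY)\to\mathcal C^*(X,Y)$ such that
$$\psi(a\cdot x)=a\cdot\psi(x),\qquad \psi(x\cdot Sa)=\psi(x)\cdot a. \tag{1}$$
In the $\mathcal K$-enriched case these are identities of chain maps up to homotopy.

A *right Serre $A_\infty$-functor* on $\mathcal A$ is an $A_\infty$-functor $S:\mathcal A\to\mathcal A$ such that the $A_\infty$-bimodules $\mathcal A^S=\mathcal A(-,S-)$ and $\mathcal A^*$ are isomorphic up to homotopy. In every setting, a *Serre functor* is a right Serre functor that is an equivalence.

A unital $A_\infty$-category $\mathcal A$, with its binary composition, defines a $\mathcal K$-category $\mathsf k\mathcal A$. It is *closed under shifts* if for every object $X$ and every $n\in\mathbb Z$ there are an object $X'$ and an invertible morphism in $H^n\mathcal A(X',X)$.

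**Theorem 1** (Lyubashenko–Manzyuk [LM, Theorem 6.5]). *Let $\mathcal A$ be a unital $A_\infty$-category over a field, closed under shifts. The following are equivalent:*

- (a) *$\mathcal A$ admits a (right) Serre $A_\infty$-functor;*
- (b) *$\mathsf k\mathcal A$ admits a (right) Serre $\mathcal K$-functor;*
- (c) *$H^\bullet\mathcal A$ admits a (right) Serre graded functor;*
- (d) *$H^0\mathcal A$ admits a (right) Serre $\Bbbk$-linear functor.*

We prove both versions, with and without "right". As in [LM], no finite-dimensionality or strict unitality is assumed.

### Previous proofs

The difficult implication is (d)⇒(a). The shortest argument I know in the literature follows the plan of [LM] and has three ingredients.

1. Bimodules are identified with $A_\infty$-functors into a dg category of modules.
2. The $A_\infty$ Yoneda lemma shows that the functor corresponding to $\mathcal A^*$ lands in the essential image of the Yoneda embedding, and that this embedding is fully faithful. See [LM, Theorem A.1], or Seidel's shorter proof over a field [Se, Lemma 2.12].
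3. The embedding is inverted on its essential image. This uses the theorem that quasi-equivalences have $A_\infty$ inverses [Ly, Theorem 8.8], [Se, Theorem 2.9].

A recent concise form of this representability argument is [GHHPS, Lemma A.4 and Corollary A.5]. For dg categories one may instead regard $\mathcal A^*$ as a quasi-functor. Obtaining an $A_\infty$-endofunctor of the given category then requires a comparison theorem such as those of [COS].

### What is new

We prove the following statement directly from the definitions.

**Theorem 2.** *Let $\mathcal A,\mathcal B$ be $A_\infty$-categories over a commutative ring, not necessarily unital, and let $\mathcal P$ be an $\mathcal A$-$\mathcal B$-bimodule. For each $Y\in\mathcal B$, suppose given an object $\sigma Y\in\mathcal A$ and a cocycle $\theta_Y\in\mathcal P^0(\sigma Y,Y)$ such that*
$$\psi:\mathcal A(X,\sigma Y)\to\mathcal P(X,Y),\qquad x\mapsto x\cdot\theta_Y,$$
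*is a homotopy equivalence for every $X$. Then $\sigma$ extends to an $A_\infty$-functor $S:\mathcal B\to\mathcal A$, and $\psi$ extends to a bimodule morphism $\mathcal A^S\to\mathcal P$ that is invertible up to homotopy.*

In the unital case this is the known representability criterion. The contribution is the proof, which removes ingredients 1 and 2 altogether. It consists of one induction, of the kind normally needed for ingredient 3 alone, and one explicit formula. The inverse of $S$, needed for the version of Theorem 1 without "right", comes from the same induction. For minimal categories the method also gives a recursion for the Serre functor that involves no choices once the traces $\theta_Y$ are fixed (§6).

The ideas have the following sources. Constructing a functor from universal elements is classical category theory. Induction on the number of inputs goes back to Kadeishvili, and is used in [Ly, Theorem 8.8] to construct inverses. Using an equation in a module to force a Maurer–Cartan equation is Fukaya's "cyclic element" argument for bounding cochains [Fu, Proposition 6.6]. Hicks [Hi, Lemma B.3.1] gives a variant in which the element is also corrected. We apply that mechanism to functors, with word length in place of energy.

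## 2. Definitions and an elementary lemma

In §§2–4, $\Bbbk$ is any commutative ring, and all categories are small. Our operators act on the left. Those of [LM] act on the right, which changes only the Koszul signs.

**Words.** Write $|x|=\deg x-1$ for the degree in $\mathcal A[1]$. A *word* is a tensor product of composable elements of $\mathcal A[1]$, written by juxtaposition. Each object has an empty word. Words span $T\mathcal A=\bigoplus_{n\ge0}T^n\mathcal A$. For a map $f$ on words, $f_n$ denotes its restriction to length $n$. For maps from words to words, put
$$(f*g)(w)=\sum_{w=w_1w_2}(-1)^{|g||w_1|}f(w_1)\,g(w_2).$$
Empty subwords are allowed, and $*$ is associative.

**Categories.** An $A_\infty$-structure is a map $b:T\mathcal A\to\mathcal A[1]$ of degree $1$ with $b_0=0$ and $b\hat b=0$, where $\hat b=\mathrm{id}*b*\mathrm{id}$. Thus $\hat b$ is the signed sum of the ways to apply $b$ to one block of consecutive letters. We have $\hat b^2=0$ and the Leibniz rule
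$$(f*g)\hat b=(-1)^{|g|}(f\hat b)*g+f*(g\hat b). \tag{2}$$
The differential of $\mathcal A$ is $b_1$, and its composition is $x\cdot y=(-1)^{|x|+1}b_2(xy)$. For a map $f$ from words of a fixed length to letters, write
$$\partial f=b_1f-(-1)^{|f|}f\circ(\mathrm{id}*b_1*\mathrm{id}).$$
This is the usual differential of a Hom complex.

The category is *unital* if there are cocycles $1_X\in\mathcal A^0(X,X)$ whose left and right multiplications are homotopic to the identity. Multiplication by a cocycle invertible in $H^0\mathcal A$ is then a homotopy equivalence.

**Functors.** Take a map on objects and a degree $0$ map $S:T\mathcal B\to\mathcal A[1]$ over it, with $S_0=0$. Put $\hat S=\sum_{r\ge0}S^{*r}$, where $S^{*0}$ sends empty words to empty words and kills all others. Then $S$ is an $A_\infty$-functor if $b\hat S=S\hat b$. It is *unital* if it preserves identities in cohomology.

**Bimodules.** For graded modules $\mathcal P(X,Y)$, with $X\in\mathcal A$ and $Y\in\mathcal B$, let $T\mathcal P$ be spanned by the composable words $upw$ with $u\in T\mathcal A$, $p\in\mathcal P[1]$, $w\in T\mathcal B$. A bimodule structure is a degree $1$ map $b:T\mathcal P\to\mathcal P[1]$ with $b\hat b=0$. Here $\hat b$ applies the operation of $\mathcal A$, $\mathcal P$ or $\mathcal B$, as appropriate, to one block. The notation $\cdot$ and $\partial$ extends to bimodules.

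Bimodules form a dg category. The complex $\operatorname{Hom}(\mathcal N,\mathcal P)$ consists of maps $\chi:T\mathcal N\to\mathcal P[1]$, with differential $b\hat\chi-(-1)^{|\chi|}\chi\hat b$. Here $\hat\chi=\mathrm{id}*\chi*\mathrm{id}$ applies $\chi$ to a block containing the $\mathcal N$-letter. The composite of $\varphi$ and $\chi$ is $\varphi\hat\chi$. "Invertible up to homotopy" means invertible in $H^0$ of this dg category.

The bimodule $\mathcal A^S(X,Y)=\mathcal A(X,SY)$ has operations $uxw\mapsto b(u\,x\,\hat Sw)$. The operations of $\mathcal A^*$ are the transposes of those of $\mathcal A$. Until §6 we need only that its complexes are the duals $\mathcal A(Y,X)^*$ and that its binary actions are those of §1.

Call a linear map $\prod_{n\ge0}C_n\to\prod_{n\ge0}C'_n$ *triangular* if the $n$-th component of its output depends only on components $0,\dots,n$ of its input. Its *diagonal parts* are the induced maps $C_n\to C'_n$.

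**Lemma 3.** *A triangular chain map between complexes with triangular differentials is a quasi-isomorphism if all its diagonal parts are.*

*Proof.* Its cone is a product $\prod K_n$ with a triangular differential $d$ whose diagonal complexes $K_n$ are acyclic. The first nonzero component of any cocycle is a diagonal cocycle, hence a diagonal boundary. Given a cocycle $z$, we can therefore choose $y_n\in K_n$ successively so that $z-d(y_0+\dots+y_n)$ vanishes in components $\le n$. Then $z=dy$ for $y=(y_n)$. ∎

## 3. Proof of Theorem 2

### Step 1. The functor

We seek maps
$$S:T\mathcal B(Y,Z)\to\mathcal A(\sigma Y,\sigma Z)[1],\qquad t:T\mathcal B(Y,Z)\to\mathcal P(\sigma Y,Z)[1]$$
of degrees $0$ and $-1$, with $S_0=0$ and $t_0=\theta$. For any such pair put
$$\hat t=\hat S*t*\mathrm{id},\qquad F=b\hat S-S\hat b,\qquad E=b\hat t+t\hat b.$$
We will solve $F=0$ and $E=0$ simultaneously.

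Every pair $(S,t)$ satisfies
$$\hat b\hat S-\hat S\hat b=\hat S*F*\hat S,\qquad \hat b\hat t+\hat t\hat b=\hat S*F*\hat t+\hat S*E*\mathrm{id}. \tag{3}$$
Indeed, $\hat b\hat S=\hat S*(b\hat S)*\hat S$ by definition, and $\hat S\hat b=\hat S*(S\hat b)*\hat S$ by (2). This gives the first identity. For the second, add the two expansions
$$\begin{aligned}
\hat b\hat t&=\phantom{-}(\hat b\hat S)*t*\mathrm{id}+\hat S*(b\hat t)*\mathrm{id}-\hat S*t*\hat b,\\
\hat t\hat b&=-(\hat S\hat b)*t*\mathrm{id}+\hat S*(t\hat b)*\mathrm{id}+\hat S*t*\hat b
\end{aligned}$$
and use the first identity. The upper line sorts blocks according to whether they precede, contain or follow the $\mathcal P$-letter. The lower line is (2).

Apply $b$ to (3). Since $b\hat b=0$ and $\hat b^2=0$, we obtain
$$-F\hat b=b(\hat S*F*\hat S),\qquad E\hat b=b(\hat S*F*\hat t)+b(\hat S*E*\mathrm{id}).$$
Suppose $F$ and $E$ vanish on words of length less than $n$, and let $w$ have length $n$. On the right sides, only the terms applying $F$ or $E$ to all of $w$ survive. In particular,
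$$b(\hat S*F*\hat t)(w)=(-1)^{|w|}b_2(F(w)\,\theta)=\psi F(w).$$
On the left sides, only the length-preserving part of $\hat b$ contributes. Hence
$$\partial F_n=0,\qquad \partial E_n=-\psi F_n. \tag{4}$$

We now induct. We have $F_0=0$ and $E_0=b_1\theta=0$. Let $n\ge1$, and suppose $S_j,t_j$ have been chosen for $j<n$ so that $F_j=E_j=0$ for $j<n$. Let $F_n^\circ,E_n^\circ$ be the values obtained when the remaining components are set to zero. They satisfy (4). Inserting $S_n,t_n$ changes nothing on shorter words, and gives
$$F_n=F_n^\circ+\partial S_n,\qquad E_n=E_n^\circ+\partial t_n-\psi S_n. \tag{5}$$
The last term arises because $(-1)^{|w|}b_2(S_n(w)\,\theta)=-\psi S_n(w)$.

Since $\psi$ is a homotopy equivalence, it induces for all $Y,Z$ a quasi-isomorphism
$$\operatorname{Hom}\bigl(T^n\mathcal B(Y,Z),\mathcal A(\sigma Y,\sigma Z)[1]\bigr)\longrightarrow\operatorname{Hom}\bigl(T^n\mathcal B(Y,Z),\mathcal P(\sigma Y,Z)[1]\bigr).$$
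By (4) and injectivity on cohomology, $F_n^\circ=-\partial s$ for some $s$. By (4) again, $E_n^\circ-\psi s$ is a cocycle. By surjectivity on cohomology,
$$E_n^\circ-\psi s=\psi s'-\partial t_n$$
for some cocycle $s'$ and some $t_n$. With $S_n=s+s'$, both expressions in (5) vanish.

This completes the induction, so $S$ is an $A_\infty$-functor and $E=0$. For later use, the equation $E_1=0$ says that
$$a\mapsto S_1(a)\cdot\theta_Z\quad\text{and}\quad a\mapsto\theta_Y\cdot a\quad\text{are homotopic on }\mathcal B(Y,Z). \tag{6}$$

### Step 2. The bimodule morphism

Define $J:T(\mathcal A^S)\to T\mathcal P$ and $\varphi$ by
$$J(uxw)=(-1)^{|u|+|x|}\,u\,x\,\hat t(w),\qquad \varphi=-bJ.$$
Then $\varphi$ has degree $0$, and $\varphi(x)=x\cdot\theta=\psi(x)$. We claim that
$$\hat bJ=-J\hat b-\hat\varphi. \tag{7}$$

Cutting $\hat t(w)$ before its $\mathcal P$-letter in all possible ways gives $\sum(-1)^{|w_1|}\hat S(w_1)\otimes\hat t(w_2)$. Cutting after that letter gives $\sum\hat t(w_1)\otimes w_2$. Now sort the blocks of $u\,x\,\hat t(w)$ into four kinds: those before $x$, those containing $x$ but not the $\mathcal P$-letter, those after $x$, and those containing both. Summing over $u=u_1u_2$ and $w=w_1w_2$, we get, in that order,
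$$\begin{aligned}
\hat bJ(uxw)={}&(-1)^{|u|+|x|}\,\hat b(u)\,x\,\hat t(w)\\
&+\sum(-1)^{|u_2|+|x|+|w_1|}\,u_1\,b(u_2\,x\,\hat Sw_1)\,\hat t(w_2)\\
&+u\,x\,\hat b\hat t(w)\\
&+\sum(-1)^{|u_2|+|x|}\,u_1\,b(u_2\,x\,\hat tw_1)\,w_2.
\end{aligned}$$
By (3), $\hat b\hat t=-\hat t\hat b$. The first three lines are therefore $-J$ applied to the three terms of
$$\hat b(uxw)=\hat b(u)\,x\,w+\sum(-1)^{|u_1|}u_1\,b(u_2\,x\,\hat Sw_1)\,w_2+(-1)^{|u|+|x|}u\,x\,\hat b(w).$$
The fourth line is $-\hat\varphi(uxw)$. This proves (7). Applying $b$ to (7) gives $\varphi\hat b=b\hat\varphi$, so $\varphi$ is closed.

### Step 3. Invertibility

For any bimodule $\mathcal N$, composition with $\varphi$ is a chain map
$$\operatorname{Hom}(\mathcal N,\mathcal A^S)\to\operatorname{Hom}(\mathcal N,\mathcal P).$$
This map and both differentials are triangular for word length. The diagonal differentials are $\partial$, and the diagonal parts of the map are composition with the homotopy equivalence $\psi$. By Lemma 3, $\varphi$ induces a bijection on $H^0\operatorname{Hom}(\mathcal N,-)$ for every $\mathcal N$. A morphism in an ordinary category with this property is invertible. ∎

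## 4. Equivalences

We recall what an $A_\infty$-equivalence is. For $A_\infty$-functors $f,g:\mathcal A\to\mathcal A$, the maps $r:T\mathcal A(X,Y)\to\mathcal A(fX,gY)[1]$ form a complex $C(f,g)$ with differential
$$r\mapsto b(\hat f*r*\hat g)-(-1)^{|r|}r\hat b.$$
Its cocycles of degree $-1$ are the *natural transformations*. The product of $r\in C(h,f)$ and $t\in C(f,g)$ is
$$r\cdot t=(-1)^{|r|+1}b(\hat h*r*\hat f*t*\hat g).$$
Unital $A_\infty$-categories, unital functors and cohomology classes of natural transformations form a 2-category [Ly, §§7–8]. An *$A_\infty$-equivalence* is by definition an equivalence in this 2-category.

The next criterion is well known [Ly, Theorem 8.8]. We deduce it from Step 1.

**Proposition 4.** *Let $\mathcal A$ be unital and $S:\mathcal A\to\mathcal A$ a unital $A_\infty$-functor. Suppose $S_1$ is a homotopy equivalence on each morphism complex and $H^0S$ is essentially surjective. Then $S$ is an $A_\infty$-equivalence.*

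*Proof.* Let $\mathcal P(X,Y)=\mathcal A(SX,Y)$, with operations $upw\mapsto b(\hat S(u)\,p\,w)$. For each $Y$, choose an object $\sigma Y$ and a cocycle $\theta_Y\in\mathcal A^0(S\sigma Y,Y)$ invertible in $H^0\mathcal A$. The map $\psi(x)=S_1(x)\cdot\theta_Y$ is a homotopy equivalence. Step 1 therefore gives a functor $R$ and a map $t$ with
$$t_0=\theta,\qquad b\bigl((\hat S\hat R)*t*\mathrm{id}\bigr)+t\hat b=0.$$
Thus $t$ is a natural transformation $SR\to\mathrm{id}$.

By (6), $a\mapsto S_1R_1(a)\cdot\theta$ is homotopic to $a\mapsto\theta\cdot a$. Hence $R_1$ is a homotopy equivalence, and taking $a=1$ shows that $R$ is unital. In $H^0\mathcal A$ we have $SRSX\cong SX$, and so $RSX\cong X$. Therefore $R$ satisfies the same hypotheses as $S$.

For every unital $h$, the chain map $C(h,SR)\to C(h,\mathrm{id})$, $r\mapsto r\cdot t$, is triangular. Its diagonal parts are right multiplication by $\theta$. As in Step 3, Lemma 3 shows that $t$ is invertible, so $SR\cong\mathrm{id}$.

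The same argument applied to $R$ gives a unital $R'$ with $RR'\cong\mathrm{id}$. Then $S\cong SRR'\cong R'$, and so $RS\cong RR'\cong\mathrm{id}$. ∎

## 5. Proof of Theorem 1

Now $\Bbbk$ is a field, so every quasi-isomorphism of complexes is a homotopy equivalence.

**(a)⇒(b).** Let $\varphi:\mathcal A^S\to\mathcal A^*$ be invertible up to homotopy. Its restriction $\psi$ to one-letter words is a homotopy equivalence. The equation $b\hat\varphi=\varphi\hat b$ on two-letter words gives (1) up to homotopy. In cohomology,
$$\psi(S_11_Y)=\psi(1_{SY})\cdot1_Y=\psi(1_{SY}),$$
so $S$ is unital. Hence $S_1$ is a right Serre $\mathcal K$-functor.

**(b)⇒(c).** Take cohomology, which over a field commutes with tensor products and duals.

**(c)⇒(d).** Restrict to degree zero.

Each of these three passages takes equivalences to equivalences.

**(d)⇒(a).** Let $(S^0,\psi^0)$ be a right Serre functor on $H^0\mathcal A$. Put $\sigma Y=S^0Y$. Since $H^0\mathcal A^*(X,Y)=(H^0\mathcal A(Y,X))^*$, we may choose a cocycle $\theta_Y\in\mathcal A^*(\sigma Y,Y)$ representing $\psi^0(1_{\sigma Y})$. Consider
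$$\psi:H^n\mathcal A(X,\sigma Y)\to H^n\mathcal A^*(X,Y),\qquad x\mapsto x\cdot\theta_Y.$$
For $n=0$ this is $\psi^0$, by (1), and so it is bijective.

For general $n$, choose an invertible $e\in H^{-n}\mathcal A(X',X)$. Since $\psi(e\cdot x)=e\cdot\psi(x)$, multiplication by $e$ identifies this map with the degree zero map at $X'$. Thus $\psi$ is bijective in every degree. Theorem 2, with $\mathcal B=\mathcal A$ and $\mathcal P=\mathcal A^*$, now gives a right Serre $A_\infty$-functor $S$.

For $a\in H^0\mathcal A(Y,Z)$, equations (6) and (1) give
$$\psi^0(S_1a)=\theta_Y\cdot a=\psi^0(S^0a).$$
Hence $H^0S=S^0$, and in particular $S$ is unital.

Finally, suppose $S^0$ is an equivalence. With $e$ as above, $S_1e$ is invertible in cohomology, where $S_1(e\cdot a)=S_1e\cdot S_1a$. Bijectivity of $S_1$ on $H^0\mathcal A(X',Y)$ therefore gives bijectivity on $H^n\mathcal A(X,Y)$. So $S_1$ is a homotopy equivalence, and $S$ is an $A_\infty$-equivalence by Proposition 4. ∎

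## 6. Two complements

**Arbitrary ground rings.** The same proof recovers [LM, Corollary 6.3]: conditions (a) and (b) are equivalent over any commutative ring, without closure under shifts. Our proof of (a)⇒(b) used neither hypothesis.

Conversely, given $(S^0,\psi^0)$ as in (b), let $\theta_Y$ represent $\psi^0(1_{S^0Y})$. By (1), the map $x\mapsto x\cdot\theta_Y$ equals $\psi^0$ in $\mathcal K$, so Theorem 2 applies. By (1) and (6), $S_1=S^0$ in $\mathcal K$. If $S^0$ is an equivalence, Proposition 4 shows that $S$ is one too.

**A formula in the minimal case.** With the pairing $\langle\xi,y\rangle=(-1)^{\deg\xi}\xi(y)$, the operations of $\mathcal A^*$ are
$$\langle b(u\,\xi\,w),y\rangle=-(-1)^{|\xi|+|u|(|\xi|+|w|+|y|)}\,\langle\xi,b(w\,y\,u)\rangle.$$

**Corollary 5.** *In Theorem 1, assume (d) and $b_1=0$, and take $\sigma,\theta$ as in §5. There is a unique family of degree zero maps $(S_n)_{n\ge1}$ over $\sigma$ such that*
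$$\sum_{w=w_1w_2}(-1)^{|w_1|(|w_2|+|y|)}\;\theta\bigl(b(w_2\;y\;\hat Sw_1)\bigr)=0 \tag{8}$$
*for all $w\in T\mathcal A(Y,Z)$ and $y\in\mathcal A(Z,\sigma Y)$. Here $\theta$ is taken at the object where $w$ is cut. This family is a right Serre $A_\infty$-functor lifting $S^0$.*

*Proof.* Take $t_n=0$ for $n\ge1$. The left side of (8) is then $\langle E(w),y\rangle$. Since $\partial=0$ and $\psi$ is bijective, (5) shows that $E=0$ has exactly one solution, given recursively by $S_n=\psi^{-1}E_n^\circ$. By induction on $n$, (4) gives $\psi F_n=0$, so $F=0$. Steps 2 and 3 give $\mathcal A^S\cong\mathcal A^*$, and $H^0S=S^0$ as in §5. ∎

For a single letter $a$, with $a$ and $y$ of degree zero, (8) is the classical equation $\theta(a\cdot y)=\theta(y\cdot Sa)$ defining the Nakayama automorphism.

## References

[COS] A. Canonaco, M. Ornaghi, P. Stellari, *Localizations of the category of $A_\infty$ categories and internal Homs*, Doc. Math. 24 (2019); arXiv:1811.07830.

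[Fu] K. Fukaya, *Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor*, arXiv:1706.02131.

[GHHPS] S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano, N. Sheridan, *Homological mirror symmetry for Batyrev mirror pairs*, arXiv:2406.05272.

[Hi] J. Hicks, *Realizability in tropical geometry and unobstructedness of Lagrangian submanifolds*, arXiv:2204.06432.

[LM] V. Lyubashenko, O. Manzyuk, *$A_\infty$-bimodules and Serre $A_\infty$-functors*, arXiv:math/0701165.

[Ly] V. Lyubashenko, *Category of $A_\infty$-categories*, Homology Homotopy Appl. 5 (2003), no. 1, 1–48; arXiv:math/0210047.

[Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, European Mathematical Society, 2008.
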